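\documentclass[reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\cf}{\operatorname{cf}}
\newcommand{\rest}{\upharpoonright}
\newcommand{\bb}{\mathfrak b}
\newcommand{\cd}{\mathcal D}
\newcommand{\ct}{\mathcal T}

\title{Non-simple cofinal types on $\omega_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove in ZFC that some directed set lies strictly between $[\omega_1]^{<\omega}\times[\omega_2]^{\le\omega}$ and $[\omega_2]^{<\omega}$ in the Tukey ordering. Hence the fourteen simple types never exhaust the cofinal types of cofinality at most $\aleph_2$. We also find $2^{\aleph_2}$ pairwise incomparable types between $\omega_1\times\omega_2$ and $[\omega_2]^{\le\omega}$, assuming only $\square(\omega_2)$, or only a non-reflecting stationary subset of $S^2_0$. Both results extend to the higher $\omega_n$.
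\end{abstract}

\maketitle

\section{Introduction}

Let $\cd_{\kappa}$ be the class of cofinal types of directed sets of cofinality at most $\kappa$. Todor\v cevi\'c \cite{directed} proved that under PFA the class $\cd_{\aleph_1}$ consists of the five types $1$, $\omega$, $\omega_1$, $\omega\times\omega_1$ and $[\omega_1]^{<\omega}$. He also showed that there are many types of cardinality $2^{\aleph_0}$. Kuzeljevi\'c and Todor\v cevi\'c \cite{KT} isolated fourteen simple types in $\cd_{\aleph_2}$. Assuming GCH together with a non-reflecting stationary subset of $S^2_0=\{\alpha<\omega_2:\cf(\alpha)=\omega\}$, they placed a directed set in each of the two open intervals
\[
 \bigl(\omega_1\times\omega_2,\ [\omega_2]^{\le\omega}\bigr)
 \qquad\text{and}\qquad
 \bigl([\omega_1]^{<\omega}\times[\omega_2]^{\le\omega},\ [\omega_2]^{<\omega}\bigr).
\]

Call a directed set \emph{simple} if it is cofinally similar to a finite product of sets $[\omega_m]^{<\omega_k}$ with $k\le m<\omega$. Here $[\omega_k]^{<\omega_k}\equiv_T\omega_k$, and the empty product is $1$. Shalev \cite{shalev} showed that the number of simple types in $\cd_{\aleph_n}$ is the Catalan number $c_{n+2}$. Assuming GCH, he determined which intervals between consecutive simple types are empty. In particular, GCH alone suffices for the two examples above.

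These results leave open the possibility that, as on $\omega_1$, some axiom reduces $\cd_{\aleph_2}$ to its simple members. We show that there is no such axiom.

\begin{theorem}\label{first}
It is provable in ZFC that there is a directed set $D$ with
\[
 [\omega_1]^{<\omega}\times[\omega_2]^{\le\omega}<_T D<_T[\omega_2]^{<\omega}.
\]
If $\bb\le\omega_2$, then there are $2^{\aleph_2}$ pairwise Tukey incomparable such sets.
\end{theorem}

For the other interval we can drop all cardinal arithmetic, and again obtain the largest possible number of types.

\begin{theorem}\label{second}
Each of the following implies that there are $2^{\aleph_2}$ pairwise Tukey incomparable directed sets $D$ with $\omega_1\times\omega_2<_TD<_T[\omega_2]^{\le\omega}$:
\begin{enumerate}
 \item there is a non-reflecting stationary subset of $S^2_0$;
 \item $\square(\omega_2)$ holds;
 \item CH holds and $\bb_{\omega_1}=\omega_2$.
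\end{enumerate}
\end{theorem}

So this interval can be empty only if $\omega_2$ is weakly compact in $L$. We have not been able to decide whether it is non-empty in ZFC.

If $G<_TH$ are consecutive simple types, then $H\equiv_TG\times[\omega_m]^{<\omega_k}$ for any factor $[\omega_m]^{<\omega_k}$ of $H$ which is not below $G$. Both theorems are instances of the following statement about such intervals.

\begin{theorem}\label{general}
Let $k<m<\omega$, $\theta=\omega_k$ and $\kappa=\omega_m$. Let $G$ be a simple directed set with $[\kappa]^{<\theta}\nleq_TG$.
\begin{enumerate}
 \item If $m\ge k+2$, then there is a directed set strictly between $G$ and $G\times[\kappa]^{<\theta}$.
 \item There are $2^\kappa$ pairwise incomparable directed sets strictly between $G$ and $G\times[\kappa]^{<\theta}$ in each of the following cases:
 \begin{itemize}
  \item[(a)] $\bb_\theta<\kappa$;
  \item[(b)] $\bb_\theta=\kappa$ and $\theta^{<\theta}<\kappa$;
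  \item[(c)] $\theta>\omega$ and $\square(\kappa)$ holds;
  \item[(d)] $\theta>\omega$, $\kappa=\theta^+$, and $S^\kappa_{<\theta}$ has a non-reflecting stationary subset.
 \end{itemize}
\end{enumerate}
\end{theorem}

By the five types theorem, the restriction in (1) cannot simply be omitted. Under GCH, one of (a) and (b) always holds.

Several ideas come from earlier work. Telling directed sets apart by the stationary sets at which their bounded subsets accumulate goes back to \cite{directed}. The examples given there are already non-simple members of $\cd_{\aleph_2}$ when $2^{\aleph_0}\le\aleph_2$; Theorem \ref{first} needs no bound on the continuum. Our use of unbounded families is modelled on \cite[Chapter 1]{partition}. The Tukey types of ideals generated by towers of length $\omega_1$ were studied in \cite{towers}. Walks on ordinals are due to Todor\v cevi\'c \cite{pairs}. Labelling a walk by a partition into stationary sets, and bounding the labels on its lower part at points of small cofinality, is a device from the theory of strong colourings. Shelah \cite{shelah} used it under hypothesis (d), and Rinot and Zhang \cite{RZ} obtained the corresponding colouring theorem under (c).

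Section 2 reduces everything to one combinatorial relation between directed sets. Section 3 treats clause (1) and cases (a) and (b), which gives Theorem \ref{first}. Section 4 treats cases (c) and (d). Section 5 records two consequences and the questions that remain.

\section{Preliminaries}

A map between directed sets is a \emph{Tukey function} if it takes unbounded sets to unbounded sets, and $D\le_TE$ means that there is such a map from $D$ to $E$. A finite product is the least upper bound of its factors \cite[Proposition 2]{directed}. A directed set is \emph{$\rho$-directed} if all its subsets of size less than $\rho$ are bounded. Ideals are ordered by inclusion, so a subfamily of an ideal $J$ is bounded exactly when its union is in $J$.

Throughout, $\theta$ is an infinite regular cardinal, $\kappa=\theta^{+j}$ for some $1\le j<\omega$, and $\lambda$ is the predecessor of $\kappa$. We write $S^\kappa_\theta$ and $S^\kappa_{<\theta}$ for the sets of limit ordinals below $\kappa$ of cofinality $\theta$ and of cofinality less than $\theta$. A limit ordinal $\delta$ is a \emph{limit point} of $Y$ if $\sup(Y\cap\delta)=\delta$. A stationary set is \emph{non-reflecting} if it is non-stationary in every $\beta<\kappa$ of uncountable cofinality.

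We use three standard facts. Every stationary subset of $\kappa$ splits into $\kappa$ stationary sets. Every set of size $\kappa$ has $2^\kappa$ non-empty subsets none of which contains another. Finally, by induction on $l<\omega$, both $[\theta^{+l}]^{<\theta}$ and $[\theta^{+l}]^{\le\theta}$ have cofinality at most $\theta^{+l}$.

\begin{lemma}\label{below}
If $\rho$ is regular, $D$ is $\rho$-directed and $\cf(D)\le\mu$, then $D\le_T[\mu]^{<\rho}$.
\end{lemma}

\begin{proof}
Let $\{d_\alpha:\alpha<\mu\}$ be cofinal in $D$, and send $d$ to some $\{\alpha\}$ with $d\le d_\alpha$. A set with bounded image is dominated by fewer than $\rho$ of the $d_\alpha$, so it is bounded.
\end{proof}

Call a directed set \emph{thin} if it is cofinally similar to a product $L\times R$, where $|L|<\kappa$ and $R$ is $\theta^+$-directed.

\begin{lemma}\label{thin}
The directed set $G$ of Theorem \ref{general} is thin.
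\end{lemma}

\begin{proof}
Let $[\omega_{m'}]^{<\omega_{k'}}$ be a factor of $G$. If $k'\le k$ and $m'\ge m$, then Lemma \ref{below} gives $[\kappa]^{<\theta}\le_TG$, which is false. So either $m'<m$, and the factor has cofinality less than $\kappa$, or $k'>k$, and it is $\theta^+$-directed.
\end{proof}

We say that $D$ \emph{escapes} $E$ if there is a sequence $\langle d_\alpha:\alpha<\kappa\rangle$ in $D$ with the following property. For every $X\in[\kappa]^\kappa$ and every $f:X\to E$ there is $Y\in[X]^{\le\theta}$ such that $f''Y$ is bounded in $E$, while $\{d_\alpha:\alpha\in Y\}$ is unbounded in $D$.

\begin{lemma}\label{escape}
If $G$ is thin and $D$ escapes $E$, then $D\nleq_TG\times E$.
\end{lemma}

\begin{proof}
Let $\varphi:D\to L\times R\times E$ be any map. The first coordinate of $\varphi(d_\alpha)$ is constant on some $X\in[\kappa]^\kappa$. Let $f(\alpha)$ be the third coordinate, and take $Y\subseteq X$ as in the definition. The second coordinates are bounded on $Y$, because $|Y|\le\theta$. Thus $\varphi$ maps the unbounded set $\{d_\alpha:\alpha\in Y\}$ to a bounded set.
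\end{proof}

An \emph{escaping family} is a family of $\theta$-directed sets of cofinality at most $\kappa$, each of which escapes all the others.

\begin{corollary}\label{family}
If $G$ is thin and there is an escaping family of size $2^\kappa$, then there are $2^\kappa$ pairwise incomparable directed sets strictly between $G$ and $G\times[\kappa]^{<\theta}$.
\end{corollary}

\begin{proof}
Consider the products $G\times D$ for $D$ in the family. They are pairwise incomparable by Lemma \ref{escape}, and $G\le_TG\times D\le_TG\times[\kappa]^{<\theta}$ by Lemma \ref{below}. None of them is equivalent to an endpoint, since it would then be comparable with the others.
\end{proof}

\section{Directed sets below $[\omega_2]^{<\omega}$}

For $f,g\in\theta^\theta$ write $f\le^*g$ if $f(i)\le g(i)$ for all sufficiently large $i<\theta$, and similarly for $<^*$. The cardinal $\bb_\theta$ is the least size of a $\le^*$-unbounded subset of $\theta^\theta$, and $\bb=\bb_\omega$. Recall that $\bb_\theta$ is regular and greater than $\theta$. Fix a $<^*$-increasing unbounded sequence $\langle f_\beta:\beta<\bb_\theta\rangle$ of strictly increasing functions.

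For a regular $\mu$ with $\theta<\mu\le\bb_\theta$, let
\[
 P_\mu=\{g\in\theta^\theta: g\text{ is non-decreasing and }g\le^*f_\beta\text{ for some }\beta<\mu\},
\]
ordered pointwise. This set is $\theta$-directed. Write $f_\beta\vee\xi$ for the pointwise maximum of $f_\beta$ and the constant $\xi<\theta$. If $g\le^*f_\beta$, then $g\le f_\beta\vee\xi$ for all sufficiently large $\xi$. So the functions $f_\beta\vee\xi$ with $\beta<\mu$ form a cofinal subset of $P_\mu$ of size at most $\mu$.

When $\bb_\theta$ is large, this directed set is already what we need.

\begin{theorem}\label{tower}
If $\theta^+<\kappa\le\bb_\theta$ and $G$ is thin, then $G<_TG\times P_\kappa<_TG\times[\kappa]^{<\theta}$.
\end{theorem}

\begin{proof}
By Lemmas \ref{below} and \ref{escape}, it suffices to show that $P_\kappa$ escapes $1$ and that $[\kappa]^{<\theta}$ escapes $P_\kappa$.

For the first assertion put $d_\alpha=f_\alpha$. Given $X\in[\kappa]^\kappa$, choose $Y\in[X]^{\le\theta}$ such that
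\[
 \{f_\alpha(i):\alpha\in Y\}=\{f_\alpha(i):\alpha\in X\}\quad\text{for every }i<\theta.
\]
An upper bound $g\in P_\kappa$ for $\{f_\alpha:\alpha\in Y\}$ would bound every $f_\alpha$ with $\alpha\in X$. This is impossible, since $g<^*f_\alpha$ for all large $\alpha<\kappa$.

For the second put $d_\alpha=\{\alpha\}$, and let $X\in[\kappa]^\kappa$ and $f:X\to P_\kappa$. Take $X'\subseteq X$ of size $\theta^+$. As $\theta^+<\kappa$, there is $\beta<\kappa$ with $f(\alpha)\le^*f_\beta$ for all $\alpha\in X'$. Hence there are $\xi<\theta$ and $Y\in[X']^\theta$ with $f(\alpha)\le f_\beta\vee\xi$ for all $\alpha\in Y$. The set $\{d_\alpha:\alpha\in Y\}$ is unbounded in $[\kappa]^{<\theta}$.
\end{proof}

From here until Theorem \ref{unbounded} we assume (a) or (b) of Theorem \ref{general}, and we put $P=P_{\bb_\theta}$. For each $\delta\in S^\kappa_\theta$ fix an increasing continuous sequence $\langle\delta_i:i<\theta\rangle$ cofinal in $\delta$, with $\delta_0=0$.

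Let $T\subseteq S^\kappa_\theta$ be stationary. We build an increasing continuous sequence $\langle\ct_\gamma:\gamma\le\kappa\rangle$, where $\ct_\gamma$ is a set of monotone maps from $P$ to the power set of $\gamma$, and $|\ct_\gamma|\le\lambda$ for $\gamma<\kappa$. Start with $\ct_0=\emptyset$. To obtain $\ct_{\delta+1}$, add to $\ct_\delta$ the constant map with value $\{\delta\}$. If $\delta\in S^\kappa_\theta\setminus T$, we add further maps. Fix a set $\mathcal C_\delta$ of at most $\lambda$ sequences $c=\langle c_l:l<\theta\rangle$ of elements of $\ct_\delta$, such that every member of $[\ct_\delta]^{\le\theta}$ is contained in the range of one of them. For each $c\in\mathcal C_\delta$ add the map
\[
 t_{\delta,c}(g)=\bigcup_{i<\theta}\ \bigcup_{l<g(i)}\bigl(c_l(g)\cap[\delta_i,\delta_{i+1})\bigr).
\]

For $u\subseteq\ct_\kappa$ write $u(g)=\bigcup_{t\in u}t(g)$. Let $I_T$ consist of all subsets of the sets $u(g)$, where $u\in[\ct_\kappa]^{<\theta}$ and $g\in P$. Since the maps are monotone and $P$ is $\theta$-directed, $I_T$ is a $\theta$-directed ideal of cofinality at most $\kappa$. It contains all singletons.

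\begin{lemma}\label{traces}
Let $u\in[\ct_\kappa]^{<\theta}$, $g\in P$ and $\varepsilon<\kappa$.
\begin{enumerate}
 \item There is $v\in[\ct_{\varepsilon+1}]^{<\theta}$ with $u(g)\cap\varepsilon\subseteq v(g)$.
 \item If $\varepsilon\in T$, then $u(g)\cap\varepsilon$ is bounded in $\varepsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $\theta$ is regular, we may assume $u=\{t\}$. We argue by induction on the $\delta$ with $t\in\ct_{\delta+1}\setminus\ct_\delta$. The constant maps are trivial, so let $t=t_{\delta,c}$.

If $\delta\le\varepsilon$, then (1) holds with $v=u$. If moreover $\varepsilon\in T$, then $\delta<\varepsilon$ because $\delta\notin T$, and (2) follows from $t(g)\subseteq\delta$.

If $\delta>\varepsilon$, take $i$ with $\delta_i>\varepsilon$. Since $g$ is non-decreasing, $t(g)\cap\varepsilon\subseteq\bigcup_{l<g(i)}c_l(g)$. Now apply the induction hypothesis to these fewer than $\theta$ maps.
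\end{proof}

\begin{lemma}\label{bounded}
Let $S\subseteq S^\kappa_\theta\setminus T$ be stationary, $X\in[\kappa]^\kappa$ and $f:X\to I_T$. Then there is $Y\in[X]^\theta$ with $\sup Y\in S$ and $\bigcup f''Y\in I_T$.
\end{lemma}

\begin{proof}
For $\nu\in T$ let $\alpha_\nu=\min(X\setminus\nu)$. Choose $u_\nu\in[\ct_\kappa]^{<\theta}$ and $g_\nu\in P$ of the form $f_\beta\vee\xi$, with $f(\alpha_\nu)\subseteq u_\nu(g_\nu)$. By Lemma \ref{traces}(2) and the pressing down lemma, there are $\varepsilon<\kappa$ and a stationary $\Sigma\subseteq T$ such that $u_\nu(g_\nu)\cap\nu\subseteq\varepsilon$ for $\nu\in\Sigma$. The set $[\ct_{\varepsilon+1}]^{<\theta}$ has cofinality at most $\lambda$. So by Lemma \ref{traces}(1) we may shrink $\Sigma$, keeping it stationary, and find a single $v\in[\ct_{\varepsilon+1}]^{<\theta}$ with
\begin{equation}\label{root}
 u_\nu(g_\nu)\cap\nu\subseteq v(g_\nu)\qquad(\nu\in\Sigma).
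\end{equation}

There is $g^*\in P$ such that for every $i<\theta$ the set
\[
 \Sigma_i=\{\nu\in\Sigma:g_\nu\rest i=g^*\rest i\}
\]
has size $\kappa$. Indeed, in case (a) there are fewer than $\kappa$ possible values of $g_\nu$, so one of them occurs $\kappa$ times. In case (b) there are fewer than $\kappa$ possible proper initial segments. Hence fewer than $\kappa$ many $\nu\in\Sigma$ have the property that some proper initial segment of $g_\nu$ occurs fewer than $\kappa$ times, and we take $g^*=g_\nu$ for any other $\nu\in\Sigma$.

Choose $\delta\in S$ which is a limit point of every $\Sigma_i$, and such that $\alpha_\nu<\delta$ and $u_\nu\subseteq\ct_\delta$ for all $\nu\in\Sigma\cap\delta$. For $i<\theta$ pick $\nu_i\in\Sigma_i\cap[\delta_i,\delta)$. Take $c\in\mathcal C_\delta$ whose range contains all the sets $u_{\nu_i}$, and take $\gamma<\bb_\theta$ with $g_{\nu_i}\le^*f_\gamma$ for all $i$. Define $h\in\theta^\theta$ so that
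\[
 u_{\nu_i}\subseteq\{c_l:l<h(i)\}\qquad\text{and}\qquad g_{\nu_i}\le f_\gamma\vee h(i).
\]
Since our sequence of functions is unbounded, there is $\beta$ for which the set $Z=\{i<\theta:h(i)\le f_\beta(i)\}$ is unbounded in $\theta$. Let $g\in P$ be the pointwise maximum of $g^*$, $f_\gamma$ and $f_\beta$.

Fix $i\in Z$. Then $g_{\nu_i}\le g$, because $g_{\nu_i}$ agrees with $g^*$ below $i$, and $h(i)\le f_\beta(i')$ for $i'\ge i$. Let $\zeta\in f(\alpha_{\nu_i})$. If $\zeta<\nu_i$, then $\zeta\in v(g)$ by \eqref{root}. Otherwise $\zeta\in c_l(g)$ for some $l<h(i)$, and $\zeta\in[\delta_{i'},\delta_{i'+1})$ for some $i'\ge i$. Since $l<h(i)\le g(i')$, we get $\zeta\in t_{\delta,c}(g)$.

Thus $Y=\{\alpha_{\nu_i}:i\in Z\}$ is cofinal in $\delta$, and $\bigcup f''Y\subseteq v(g)\cup t_{\delta,c}(g)$.
\end{proof}

\begin{theorem}\label{unbounded}
In cases \textup{(a)} and \textup{(b)} there is an escaping family of size $2^\kappa$.
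\end{theorem}

\begin{proof}
Suppose that $T,T'\subseteq S^\kappa_\theta$ are stationary and that $T'\setminus T$ is stationary. Applied to $S=T'\setminus T$, Lemma \ref{bounded} produces sets $Y$ which are not in $I_{T'}$, by Lemma \ref{traces}(2). So the sequence $d_\alpha=\{\alpha\}$ witnesses that $I_{T'}$ escapes $I_T$.

Now split $S^\kappa_\theta$ into stationary sets $S_i$ $(i<\kappa)$. Use the sets $T=\bigcup_{i\in A}S_i$, where $A$ ranges over $2^\kappa$ non-empty subsets of $\kappa$ none of which contains another.
\end{proof}

Together with Lemma \ref{thin} and Corollary \ref{family}, this proves cases (a) and (b) of Theorem \ref{general}(2). Clause (1) follows as well: use case (a) if $\bb_\theta<\kappa$, and Theorem \ref{tower} otherwise. Theorem \ref{first} is the instance $\theta=\omega$, $\kappa=\omega_2$, $G=[\omega_1]^{<\omega}\times[\omega_2]^{\le\omega}$.

\section{Directed sets below $[\omega_2]^{\le\omega}$}

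In this section $\theta$ is uncountable and (c) or (d) holds. A \emph{$C$-sequence} is a sequence $\langle C_\beta:\beta<\kappa\rangle$ in which $C_0=\emptyset$, $C_{\beta+1}=\{\beta\}$, and $C_\beta$ is a club in $\beta$ for limit $\beta$. The principle $\square(\kappa)$ asserts that there is a $C$-sequence such that $C_\gamma=C_\beta\cap\gamma$ whenever $\gamma<\beta$ is a limit point of $C_\beta$, but no club $C\subseteq\kappa$ satisfies $C_\gamma=C\cap\gamma$ at all its limit points $\gamma<\kappa$.

The first lemma extracts what we need from the two hypotheses. In case (c) it is a variant of a splitting argument of Rinot \cite{rinot}.

\begin{lemma}\label{sequence}
There are a $C$-sequence, a map $h:\kappa\to\kappa\times\theta$ and a set $\Sigma\subseteq\kappa$ of limit ordinals such that:
\begin{enumerate}
 \item for all $\beta<\gamma<\kappa$ there is $\eta\le\beta$ with $C_\eta=C_\gamma\cap\eta$ and $|C_\gamma\cap[\eta,\beta)|<\theta$;
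 \item if $\gamma\in\Sigma\cap\beta$ is a limit point of $C_\beta$, then $C_\gamma=C_\beta\cap\gamma$ and $h(\gamma)=h(\beta)$;
 \item $\Sigma\cap S^\kappa_{<\theta}$ is stationary, and so is each of the sets
 \[
  S_{i,\xi}=\{\delta\in\Sigma\cap S^\kappa_\theta:h(\delta)=(i,\xi)\}\qquad(i<\kappa,\ \xi<\theta).
 \]
\end{enumerate}
\end{lemma}

\begin{proof}
In case (d), let $S\subseteq S^\kappa_{<\theta}$ be a non-reflecting stationary set, and put $\Sigma=S\cup S^\kappa_\theta$. For limit $\beta$ choose $C_\beta$ of order type $\cf(\beta)$, with no limit point in $S\cap\beta$. Then (1) holds with $\eta=0$, and (2) is vacuous. Choose $h$ so that (3) holds.

In case (c), take a $\square(\kappa)$-sequence. Then (1) holds with $\eta$ the largest limit point of $C_\gamma$ not exceeding $\beta$, or with $\eta=0$ if there is none. We claim that there is $\zeta<\kappa$ such that for every $\varepsilon<\kappa$ the set
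\[
 \{\delta\in S^\kappa_\theta:\delta>\zeta\text{ and }\min(C_\delta\setminus\zeta)>\varepsilon\}
\]
is stationary. If not, choose for each $\zeta$ an ordinal $\varepsilon_\zeta$ and a club $E_\zeta$ witnessing the failure. Let $E$ be the club of all $\delta$ such that $\delta\in E_\zeta$ and $\varepsilon_\zeta<\delta$ for every $\zeta<\delta$. If $\gamma<\delta$ both lie in $E\cap S^\kappa_\theta$, then $\min(C_\delta\setminus\zeta)<\gamma$ for all $\zeta<\gamma$. Hence $\gamma$ is a limit point of $C_\delta$, and $C_\gamma=C_\delta\cap\gamma$. The union of these sets $C_\delta$ is then a club of the kind that $\square(\kappa)$ forbids.

Fix $\zeta$ as in the claim. By the pressing down lemma, there are $\kappa$ many values that the map $\delta\mapsto\min(C_\delta\setminus\zeta)$ takes on a stationary subset of $S^\kappa_\theta$. Let $\varphi:\kappa\to\kappa\times\theta$ map the set of these values onto $\kappa\times\theta$. Put $h(\beta)=\varphi(\min(C_\beta\setminus\zeta))$ if $C_\beta\setminus\zeta\ne\emptyset$, and $h(\beta)=(0,0)$ otherwise. Then (2) and (3) hold with $\Sigma$ the set of limit ordinals above $\zeta$.
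\end{proof}

For $\alpha\le\beta<\kappa$, the \emph{walk} from $\beta$ to $\alpha$ is the sequence $\beta=\beta_0>\dots>\beta_n=\alpha$ given by $\beta_{l+1}=\min(C_{\beta_l}\setminus\alpha)$. Its set of \emph{labels} is the finite set
\[
 L(\alpha,\beta)=\{h(\beta_l):l<n\}.
\]
The next lemma states two standard properties of walks in the form we need.

\begin{lemma}\label{walks}
\begin{enumerate}
 \item If $\gamma\in\Sigma$ and $\gamma\le\beta$, then $L(\alpha,\beta)=L(\gamma,\beta)\cup L(\alpha,\gamma)$ for all sufficiently large $\alpha<\gamma$.
 \item For $\beta\le\gamma$ there is a set $F(\beta,\gamma)\subseteq\kappa\times\theta$ of size less than $\theta$ which contains the symmetric difference of $L(\alpha,\beta)$ and $L(\alpha,\gamma)$ for every $\alpha\le\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We may assume $\gamma<\beta$. Let $\beta_0,\dots,\beta_n$ be the walk from $\beta$ to $\gamma$. For $l<n-1$ we have $\gamma\notin C_{\beta_l}$, so $C_{\beta_l}\cap\gamma$ is bounded in $\gamma$. Hence for large $\alpha<\gamma$ the walk from $\beta$ to $\alpha$ begins with $\beta_0,\dots,\beta_{n-1}$. If $C_{\beta_{n-1}}\cap\gamma$ is also bounded in $\gamma$, then for large $\alpha$ it continues with the walk from $\gamma$ to $\alpha$. Otherwise, by Lemma \ref{sequence}(2), it continues with that walk with its first term $\gamma$ omitted, and $h(\gamma)=h(\beta_{n-1})$. The equality holds in both cases.

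(2) We use induction on $\gamma$. Put $F(\gamma,\gamma)=\emptyset$. For $\beta<\gamma$, take $\eta$ from Lemma \ref{sequence}(1), let $\gamma'=\min(C_\gamma\setminus\beta)$, and put
\[
 F(\beta,\gamma)=\{h(\gamma),h(\eta)\}\cup F(\beta,\gamma')\cup F(\eta,\beta)\cup\bigcup_{\zeta\in C_\gamma\cap[\eta,\beta)}F(\zeta,\beta).
\]
If $\alpha<\eta$, the walks from $\gamma$ and from $\eta$ to $\alpha$ differ only in their first terms, and we use $F(\eta,\beta)$. If $\eta\le\alpha\le\beta$, then $L(\alpha,\gamma)=\{h(\gamma)\}\cup L(\alpha,\zeta)$ for $\zeta=\min(C_\gamma\setminus\alpha)$. Either $\zeta=\gamma'$, and we use $F(\beta,\gamma')$, or $\zeta\in C_\gamma\cap[\eta,\beta)$, and we use $F(\zeta,\beta)$.
\end{proof}

For a non-empty $A\subseteq\kappa$, $\xi<\theta$ and $\beta<\kappa$, let
\[
 B^A_\xi(\beta)=\{\alpha\le\beta:\zeta\le\xi\text{ whenever }(i,\zeta)\in L(\alpha,\beta)\text{ and }i\in A\}.
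\]
These sets increase with $\xi$. Let $J_A$ consist of all their subsets.

\begin{lemma}\label{ideals}
\begin{enumerate}
 \item If $x\in J_A$ and $x\subseteq\gamma+1$, then $x\subseteq B^A_\xi(\gamma)$ for some $\xi<\theta$.
 \item $J_A$ is a $\theta$-directed ideal of cofinality at most $\kappa$ containing all singletons.
 \item If $i\in A$, $\xi<\zeta<\theta$ and $\delta\in S_{i,\zeta}$, then $\delta$ is not a limit point of any $B^A_\xi(\beta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $x\subseteq B^A_{\xi'}(\beta)\cap(\gamma+1)$. For (1), take $\xi\ge\xi'$ above all second coordinates of elements of $F(\beta,\gamma)$ if $\beta\le\gamma$, or of $F(\gamma,\beta)$ if $\gamma<\beta$. Clause (2) follows from (1), from the regularity of $\theta$ and $\kappa$, and from $\beta\in B^A_0(\beta)$. Clause (3) is trivial for $\beta<\delta$. For $\beta\ge\delta$, Lemma \ref{walks}(1) gives $(i,\zeta)=h(\delta)\in L(\alpha,\beta)$ for all large $\alpha<\delta$.
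\end{proof}

Let $i<\kappa$. A non-empty set $A\subseteq\kappa$ is \emph{$i$-good} if for every $X\in[\kappa]^\kappa$ and $f:X\to J_A$ there is $Y\subseteq X$ such that $\bigcup f''Y\in J_A$, and $Y$ has a limit point in $S_{i,\xi}$ for unboundedly many $\xi<\theta$. Otherwise $A$ is \emph{$i$-bad}. Since the limit points in question have cofinality $\theta$, the set $Y$ can always be taken of size $\theta$.

We do not show that any particular set is good. Instead we treat countably many bad sets at once, and exploit the finiteness of walks.

\begin{lemma}\label{transversal}
If $A_n$ $(n<\omega)$ are $i$-bad, then some finite set meets every $A_n$.
\end{lemma}

\begin{proof}
Suppose that every finite subset of $\kappa$ is disjoint from some $A_n$. Let $e_n:X_n\to J_{A_n}$ witness that $A_n$ is $i$-bad, and write $B^n_\xi$ for $B^{A_n}_\xi$.

We first find $r_n\in J_{A_n}$ such that
\begin{equation}\label{delta}
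 (\forall\nu<\kappa)(\exists\alpha\in X_n\setminus\nu)\quad e_n(\alpha)\cap\nu\subseteq r_n.
\end{equation}
There are $\xi<\theta$ and $X'\in[X_n]^\kappa$ such that for each $\alpha\in X'$ the set $e_n(\alpha)$ is contained in some $B^n_\xi(\beta)$. Fix $a\in A_n$. For $\nu\in S_{a,\xi+1}$ the set $e_n(\min(X'\setminus\nu))\cap\nu$ is bounded in $\nu$, by Lemma \ref{ideals}(3). By the pressing down lemma and Lemma \ref{ideals}(1), for stationarily many $\nu$ it is contained in one fixed set $r_n=B^n_\eta(\varepsilon)$. This gives \eqref{delta}.

All the sets $e_n(\alpha)$ are bounded in $\kappa$. So there is a club $E\subseteq\kappa$ such that for all $\gamma\in E$, $n<\omega$ and $\nu<\gamma$ there is $\alpha\in X_n\cap[\nu,\gamma)$ with $e_n(\alpha)\setminus r_n\subseteq[\nu,\gamma)$. Let $\gamma\in E\cap\Sigma\cap S^\kappa_{<\theta}$. Choose such an $\alpha$ for every $n$ and for every $\nu$ in a cofinal subset of $\gamma$ of size less than $\theta$. As $\theta$ is uncountable, we have made fewer than $\theta$ choices. By Lemma \ref{ideals}(1) there is therefore $p<\theta$ such that
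\begin{equation}\label{anchor}
 (\forall n<\omega)(\forall\nu<\gamma)(\exists\alpha\in X_n\cap[\nu,\gamma))\quad e_n(\alpha)\setminus r_n\subseteq B^n_p(\gamma)\cap[\nu,\gamma).
\end{equation}
Fix $p$ which works for all $\gamma$ in some set $\Gamma\subseteq\Sigma$ of size $\kappa$.

For each $\xi<\theta$ choose a limit point $\delta^\xi\in S_{i,\xi}$ of $\Gamma$, and let $\beta<\kappa$ be above all of these. For $\gamma\in\Gamma\cap\beta$ the set $L(\gamma,\beta)$ is finite. So there is $n(\gamma)$ such that no label in $L(\gamma,\beta)$ has its first coordinate in $A_{n(\gamma)}$. Both $\cf(\delta^\xi)$ and $\cf(\theta)$ are uncountable. Hence there are $n<\omega$ and an unbounded $Z\subseteq\theta$ such that, for each $\xi\in Z$, the ordinal $\delta^\xi$ is a limit point of
\[
 \Gamma'=\{\gamma\in\Gamma\cap\beta:n(\gamma)=n\}.
\]

Put $Y=\{\alpha\in X_n:e_n(\alpha)\subseteq r_n\cup B^n_p(\beta)\}$. Then $\bigcup e_n''Y\in J_{A_n}$. If $\gamma\in\Gamma'$, then Lemma \ref{walks}(1) and the choice of $n(\gamma)$ give
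\[
 B^n_p(\gamma)\cap[\nu,\gamma)\subseteq B^n_p(\beta)
\]
for all large $\nu<\gamma$. By \eqref{anchor}, $\gamma$ is a limit point of $Y$. It follows that $\delta^\xi$ is a limit point of $Y$ for every $\xi\in Z$, contrary to the choice of $e_n$.
\end{proof}

The proof of the next lemma follows a familiar argument for Rosenthal's lemma on finitely additive measures \cite{rosenthal}.

\begin{lemma}\label{free}
There is $W\in[\kappa]^\kappa$ such that for every $i\in W$, all non-empty subsets of $W\setminus\{i\}$ are $i$-good.
\end{lemma}

\begin{proof}
For each $i$ there is a finite bound on the size of a family of pairwise disjoint $i$-bad sets. Otherwise, we could collect one such family of each finite size, and obtain countably many $i$-bad sets contradicting Lemma \ref{transversal}. Fix $N<\omega$ and $W_0\in[\kappa]^\kappa$ such that $N$ is such a bound for all $i\in W_0$.

Suppose that the lemma fails. Given $W_l\in[\kappa]^\kappa$, split it into $\kappa$ pieces of size $\kappa$. In each piece $Z$ choose $i_Z\in Z$ for which $Z\setminus\{i_Z\}$ has an $i_Z$-bad subset. Let $W_{l+1}$ be the set of all the points $i_Z$. Then for every $i\in W_{l+1}$ there is an $i$-bad subset of $W_l\setminus W_{l+1}$. So any $i\in W_{N+1}$ has $N+1$ pairwise disjoint $i$-bad sets, a contradiction.
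\end{proof}

\begin{theorem}\label{square}
In cases \textup{(c)} and \textup{(d)} there is an escaping family of size $2^\kappa$.
\end{theorem}

\begin{proof}
Take $W$ from Lemma \ref{free}, and let $\mathcal A$ be a family of $2^\kappa$ non-empty subsets of $W$ none of which contains another. Let $A,A'\in\mathcal A$ be distinct, and pick $i\in A\setminus A'$. Then $A'$ is $i$-good. So for every $X\in[\kappa]^\kappa$ and $f:X\to J_{A'}$ there is $Y\in[X]^\theta$ such that $f''Y$ is bounded, and $Y$ has limit points in $S_{i,\xi}$ for unboundedly many $\xi$. By Lemma \ref{ideals}(3), $Y\notin J_A$. Hence the sequence $d_\alpha=\{\alpha\}$ witnesses that $J_A$ escapes $J_{A'}$. By Lemma \ref{ideals}(2), $\{J_A:A\in\mathcal A\}$ is an escaping family.
\end{proof}

In view of Lemma \ref{thin} and Corollary \ref{family}, the proof of Theorem \ref{general} is complete. Theorem \ref{second} is the instance $\theta=\omega_1$, $\kappa=\omega_2$, $G=\omega_1\times\omega_2$ of cases (d), (c) and (b).

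\section{The size of $\cd_{\aleph_2}$}

\begin{corollary}
For every $n\ge2$ the class $\cd_{\aleph_n}$ has more than $c_{n+2}$ elements.
\end{corollary}

\begin{proof}
There are $c_{n+2}$ simple types in $\cd_{\aleph_n}$, by \cite[Theorem A]{shalev}. The directed set $D$ of Theorem \ref{first} has cofinality $\aleph_2$. If it were simple, all its factors would have the form $[\omega_m]^{<\omega_k}$ with $m\le2$. Apart from $[\omega_2]^{<\omega}$, all of these lie below $[\omega_1]^{<\omega}\times[\omega_2]^{\le\omega}$. So $D$ is not simple.
\end{proof}

\begin{corollary}
If $\cd_{\aleph_2}$ has fewer than $2^{\aleph_2}$ elements, then $\bb>\omega_2$, every stationary subset of $S^2_0$ reflects, and $\omega_2$ is weakly compact in $L$. The last two conclusions also hold if there is no directed set strictly between $\omega_1\times\omega_2$ and $[\omega_2]^{\le\omega}$.
\end{corollary}

\begin{proof}
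Use Theorems \ref{first} and \ref{second}, together with the fact that $\square(\kappa)$ holds for every regular uncountable $\kappa$ which is not weakly compact in $L$ (see \cite{pairs}).
\end{proof}

Two questions remain open. The first is whether ZFC proves that there is a directed set strictly between $\omega_1\times\omega_2$ and $[\omega_2]^{\le\omega}$. Our argument needs Lemma \ref{walks}(1) at stationarily many points of countable cofinality. The same need accounts for the hypothesis in Shelah's proof \cite{shelah} of the colouring principle $\mathrm{Pr}_1(\aleph_2,\aleph_2,\aleph_2,\aleph_1)$. The second is whether ZFC proves that $\cd_{\aleph_2}$ has $2^{\aleph_2}$ elements. When $\bb>\omega_2$, Theorem \ref{tower} gives non-simple types, but we do not know that it gives infinitely many.

\end{document}
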